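# Higher coherence for linear type theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the ∞-categorical coherence problem for multiplicative linear type theory, with opposite answers in the intuitionistic and the classical case. The free closed symmetric monoidal ∞-category on a set is an ordinary category, so the linear λ-calculus has an essentially unique interpretation in every closed symmetric monoidal ∞-category. The same holds for systems of such ∞-categories linked by adjunctions $u^*\dashv u_*$. In contrast, the initial ∗-autonomous ∞-category is not $n$-truncated for any $n$. An explicit sequence of its mapping spaces has colimit $\Omega^{\infty+1}\mathbb S$, so the stable homotopy groups of spheres arise from spaces of proofs. As an application we show that no ∗-autonomous $(n,1)$-category admits a structure-preserving functor to finite spectra with dualizing object $S^1$.

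## 1. Introduction

A type theory can serve as a language for higher categories only if its strict equations can be realized, simultaneously and compatibly, by homotopies. Deciding whether this is possible is the *coherence problem*. Nguyen and Uemura (2022) gave it a precise form: pass to an ∞-categorical theory with the same generators, and ask whether its free models are $0$-truncated. They proved this for intensional Martin-Löf type theory by covering an arbitrary model with a strict one, using the work of Shulman (2019), and deduced a conjecture of Kapulkin and Lumsdaine (2018). They also expected syntactic methods to establish coherence for a wide range of structures.

For theories with cartesian contexts there is by now much evidence for this. Fiore and Saville (2020) derived coherence for cartesian closed bicategories from normalization, and Uemura (2022) extended their method to ∞-type theories. Cherradi (2025) treated locally cartesian closed ∞-categories. Proofs of the internal language conjecture for elementary ∞-toposes have been given by Maruyama (2026) and Petrowitsch (2026).

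The tensor products of stable homotopy theory and derived geometry are not cartesian. Their natural language is *linear* type theory. In its intuitionistic form it describes closed symmetric monoidal categories (Mackie, Román and Abramsky 1993). In its classical form it describes ∗-autonomous categories (Barr 1979), which axiomatize Grothendieck–Verdier duality (Boyarchenko and Drinfeld 2013). Equality of canonical maps in these structures has been studied by Kelly and Mac Lane (1971), G. Lewis (1972), Blute, Cockett, Seely and Trimble (1996), and Heijltjes and Houston (2016). These results describe the connected components of the mapping spaces of the free ∞-categorical models. We know of no earlier result on their higher homotopy groups. The covering method does not transfer, because a closed symmetric monoidal ∞-category need not be covered by a strict one (Example 4.8).

We first prove that *intuitionistic linear type theory is coherent* (Theorem 4.1). The free closed symmetric monoidal ∞-category on a set is the ordinary category of linear λ-terms. Thus every equation between canonical maps that is provable for ordinary closed categories holds in the ∞-categorical setting with a contractible space of canonical proofs. The theorem covers the four operations $\otimes$, $[-,-]$, $u^*$ and $u_*$, indexed for example by a poset or a free category. It also allows arbitrary constants, in which case the only higher homotopy consists of finite fundamental groups.

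We then prove that *classical linear type theory is incoherent in infinitely many dimensions* (Theorem 5.1). Let $\mathcal F_\bot$ be the initial ∗-autonomous ∞-category, and put $E=[\bot,\mathbb 1]\otimes\bot$. We construct an equivalence
$$\operatorname*{colim}_n\ \mathcal F_\bot(E^{\otimes n},\mathbb 1)\ \simeq\ \Omega^{\infty+1}\mathbb S .$$
So the $k$-th homotopy groups of these spaces of proofs have colimit the stable stem $\pi_{k+1}\mathbb S$. Classical multiplicative linear logic has cut elimination, and it is specified by universal properties. These features therefore do not suffice for coherence. The obstruction is already visible in finite spectra (Corollary 5.5).

Our strategy for the first theorem is as follows. We cover the free model by a category of string diagrams. The cover is not closed, but the groupoid-indexed colimits of its representable presheaves are stable under all four operations. Gluing along the cover then exhibits every mapping space as a retract of a set. The gluing argument is modelled on normalization by evaluation (Altenkirch, Hofmann and Streicher 1995; Fiore 2002), and the use of a cover and a retraction comes from Nguyen and Uemura. No normal forms have to be computed. For the second theorem we show that $\bot$ can be made invertible by a mapping telescope, and we identify the result by its universal property.

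**Organization.** Section 2 introduces the free models. Section 3 describes free symmetric monoidal ∞-categories by string diagrams and studies presheaves on them. The intuitionistic case is treated in Section 4. The classical case is treated in Section 5, which is independent of the proofs in Sections 3 and 4.

## 2. Preliminaries

### 2.1. Symmetric monoidal ∞-categories

We write $\mathcal C(A,B)$ for mapping spaces, $\mathcal C^\simeq$ for the core, and $h\mathcal C$ for the homotopy category. An ∞-category is *ordinary* if its mapping spaces are sets.

The free commutative monoid on a space $K$ is denoted by $\operatorname{Sym}(K)$. For a groupoid $K$ it is the groupoid of finite families of objects of $K$. We identify a small symmetric monoidal ∞-category with its nerve, a simplicial commutative monoid whose underlying simplicial space is a complete Segal space (Joyal and Tierney 2007).

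A symmetric monoidal ∞-category is *closed* if each functor $-\otimes A$ has a right adjoint $[A,-]$. For small symmetric monoidal $\mathcal C$, the presheaf ∞-category $\operatorname{PSh}(\mathcal C)$ is closed under Day convolution, the Yoneda embedding $y$ is symmetric monoidal, and $[yA,P]\simeq P(-\otimes A)$. A symmetric monoidal functor $F$ functorially induces a symmetric monoidal left Kan extension $F_!$ (Lurie 2017, §4.8.1).

### 2.2. Closed systems

**Definition 2.1.** Let $I$ be a small ordinary category. A *closed system* over $I$ is a functor $\mathcal F$ from $I$ to symmetric monoidal ∞-categories such that each $\mathcal F(i)$ is closed and each $u^*=\mathcal F(u)$ has a right adjoint $u_*$. A *morphism* is a natural transformation $F$ for which the canonical maps $F[A,B]\to[FA,FB]$ and $Fu_*\to u_*F$ are invertible.

When $I$ is a point, a closed system is a closed symmetric monoidal ∞-category.

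Small closed systems form a compactly generated ∞-category, by the method of Nguyen and Uemura (2022, §§2.3, 3.1). Indeed, $\mathcal F(i)$ is closed exactly when the endofunctor $(A,B)\mapsto(A,B\otimes A)$ of $\mathcal F(i)^\simeq\times\mathcal F(i)$ has a right adjoint. So all the conditions are imposed by pulling back their compactly generated ∞-category of left adjoints and Beck–Chevalley squares, along functors that preserve limits and filtered colimits. In particular, objects and arrows can be freely adjoined to a closed system.

**Definition 2.2.** A *signature* $\mathfrak S$ over $I$ consists of the following data:

- a set $X_i$ of *base types* for each $i\in I$;
- a set of *constants* $c:A_c\to B_c$, where $A_c$ and $B_c$ are objects of the same component of the free closed system $\mathcal F(X)$ on the base types.

We write $\mathcal F(\mathfrak S)$ for the closed system obtained from $\mathcal F(X)$ by freely adjoining these arrows. The signature is *guarded* if every $A_c$ has the form $u^*x\otimes A$ for a base type $x$. A signature without constants is guarded.

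### 2.3. ∗-autonomous ∞-categories

**Definition 2.3.** An object $\bot$ of a closed symmetric monoidal ∞-category is *dualizing* if the canonical map $A\to[[A,\bot],\bot]$ is invertible for every $A$. A *∗-autonomous ∞-category* is a closed symmetric monoidal ∞-category with a chosen dualizing object. Morphisms preserve the symmetric monoidal structure, internal homs and the chosen object.

Among closed symmetric monoidal ∞-categories with a chosen object, the ∗-autonomous ones are those local for a single map. This is the map that inverts the double dual arrow in the free example on two objects $\bot$ and $A$. Hence there is an initial ∗-autonomous ∞-category $\mathcal F_\bot$. Its homotopy category is initial among ordinary ∗-autonomous categories, so it is the category of proofs of multiplicative linear logic without atoms, modulo proof equivalence.

A *Picard ∞-groupoid* is a grouplike commutative monoid in spaces. These are equivalent to connective spectra (Lurie 2017, §5.2.6), so $\mathcal Q=\Omega^\infty\mathbb S$ is the free Picard ∞-groupoid on one object.

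**Lemma 2.4.** *Let $\mathcal P$ be a symmetric monoidal ∞-category whose objects are all $\otimes$-invertible. Then $\mathcal P$ is closed, every object is dualizing, and every symmetric monoidal functor from $\mathcal P$ to a closed ∞-category preserves internal homs. If $\mathcal P$ is an ∞-groupoid, then so does every symmetric monoidal functor from a closed ∞-category to $\mathcal P$.*

*Proof.* If $A$ is $\otimes$-invertible, then $-\otimes A$ is an equivalence. A map $H\otimes A\to B$ therefore exhibits $H$ as $[A,B]$ exactly when it is invertible. All the claims follow. ∎

## 3. Free symmetric monoidal ∞-categories

We describe free symmetric monoidal ∞-categories by the string diagrams of Joyal and Street (1991), formalized in the manner of Kock (2016). The view of the nerve as a levelwise free commutative monoid is taken from Barkan and Steinebrunner (2022). Proposition 3.4 is close to their theory of ∞-properads, and we prove it in the form that we need.

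### 3.1. String diagrams

**Definition 3.1.** A *tensor scheme* $\Sigma$ consists of a set $W$ of *colours*, a small groupoid $\Sigma_1$ of *generators* with finite automorphism groups, and functors $\mathrm{in},\mathrm{out}:\Sigma_1\to\operatorname{Sym}(W)$. The objects of $\operatorname{Sym}(W)$, which are finite $W$-coloured sets, are called *contexts*. The scheme is *guarded* if $\mathrm{in}$ is faithful and takes values in nonempty contexts.

A *map* of tensor schemes is a map of colours and a functor on generators, compatible with $\mathrm{in}$ and $\mathrm{out}$. It is an *embedding* if it is injective on colours and fully faithful on generators.

**Definition 3.2.** A *diagram* $D$ over $\Sigma$ consists of the following data:

- a finite $W$-coloured set of *wires*;
- a finite set of *nodes* $v$, each labelled by a generator $g_v$;
- colour-preserving injections of $\coprod_v\mathrm{in}(g_v)$ and of $\coprod_v\mathrm{out}(g_v)$ into the set of wires.

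We require that the relation "some wire leaves $v$ and enters $v'$" has no cycles, so that it generates a partial order on the nodes. We write $\mathrm{in}(D)$ for the wires that leave no node, and $\mathrm{out}(D)$ for the wires that enter no node. An isomorphism of diagrams consists of compatible bijections of wires and nodes and isomorphisms of labels.

**Lemma 3.3.** *If $\Sigma$ is guarded, an automorphism of $D$ that is the identity on $\mathrm{in}(D)$ is trivial.*

*Proof.* We use induction on the order of the nodes. Suppose that the automorphism fixes all nodes below $v$ and acts trivially on their labels. Then it fixes each wire entering $v$. There is at least one such wire, and a wire enters at most one node, so $v$ is fixed. The automorphism of $g_v$ is trivial because $\mathrm{in}$ is faithful. Hence the wires leaving $v$ are fixed too. ∎

Let $J(D)$ be the poset of down-closed sets of nodes. For $L\subseteq L'$ in $J(D)$, let $D_{L,L'}$ be the diagram whose nodes are those of $L'\setminus L$. Its wires are the wires that lie in $\mathrm{in}(D)$ or leave a node of $L'$, and that enter no node of $L$.

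An *$n$-layering* of $D$ is a chain $L_0\subseteq\dots\subseteq L_n$ in $J(D)$ that starts at $\varnothing$ and ends at the set of all nodes. Let $N_n$ be the groupoid of $n$-layered diagrams. The operations $D\mapsto D_{L,L'}$ make $N_\bullet$ a simplicial groupoid, and disjoint union makes it a simplicial commutative monoid.

The Segal condition holds because a layered diagram is obtained by gluing its layers. The number of nodes is additive under composition, so the invertible arrows are the diagrams without nodes. These form $N_0=\operatorname{Sym}(W)$, and hence $N_\bullet$ is complete. We write $\operatorname{Diag}(\Sigma)$ for the resulting symmetric monoidal ∞-category. Its mapping space from $\Gamma$ to $\Delta$ is the groupoid of diagrams $D$ with isomorphisms $\mathrm{in}(D)\cong\Gamma$ and $\mathrm{out}(D)\cong\Delta$.

### 3.2. The universal property

**Proposition 3.4.** *For a symmetric monoidal ∞-category $\mathcal D$, the space of symmetric monoidal functors $\operatorname{Diag}(\Sigma)\to\mathcal D$ is equivalent to the space of pairs consisting of*

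1. *a map $W\to\mathcal D^\simeq$, with symmetric monoidal extension $a:\operatorname{Sym}(W)\to\mathcal D$, and*
2. *a natural transformation $a\circ\mathrm{in}\Rightarrow a\circ\mathrm{out}$ of functors $\Sigma_1\to\mathcal D$.*

*The equivalence is natural in $\Sigma$ and $\mathcal D$.*

*Proof.* Every diagram is uniquely a disjoint union of connected ones. So $N_n$ is the free commutative monoid on the groupoid of connected $n$-layered diagrams. Let $N^{(k)}\subseteq N$ be the simplicial submonoid of diagrams whose connected components have at most $k$ nodes. Then $N^{(0)}$ is constant at $\operatorname{Sym}(W)$, and $N=\operatorname{colim}_kN^{(k)}$.

Fix $k\geq1$, and let $\mathcal K$ be the groupoid of connected diagrams with exactly $k$ nodes. For $D\in\mathcal K$ we identify $J(D)$ with its nerve. Let $\partial J(D)$ consist of the chains that do not contain both the least and the greatest element. Sending a chain $L_0\subseteq\dots\subseteq L_n$ to the layered diagram $D_{L_0,L_n}$ gives a square
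$$\begin{array}{ccc}\operatorname{Sym}(\operatorname{colim}_{\mathcal K}\partial J(D))&\longrightarrow&N^{(k-1)}\\ \downarrow&&\downarrow\\ \operatorname{Sym}(\operatorname{colim}_{\mathcal K}J(D))&\longrightarrow&N^{(k)} .\end{array}$$
The $n$-simplices of $J(D)$ outside $\partial J(D)$ are exactly the $n$-layerings of $D$. In degree $n$, both vertical maps therefore freely adjoin the groupoid of connected $n$-layered diagrams with $k$ nodes. Hence the square is a pushout.

For $k=1$ we have $\mathcal K\simeq\Sigma_1$, and $\partial J(D)\subseteq J(D)$ is $\partial\Delta^1\subseteq\Delta^1$. Thus maps from $N^{(1)}$ to the nerve of $\mathcal D$ are the pairs in the statement. It remains to show that $\partial J(D)\subseteq J(D)$ is inner anodyne for $k\geq2$. The nerve of $\mathcal D$ is local for such maps and for their colimits.

Write $J(D)=\Delta^0\star K\star\Delta^0$, where $K$ is the poset of nonempty proper down-sets. Then $\partial J(D)=(\Delta^0\star K)\cup(K\star\Delta^0)$. Since $D$ is connected and has at least two nodes, the set $M$ of minimal nodes belongs to $K$. The inclusions $L\supseteq L\cap M\subseteq M$ show that $K$ is weakly contractible.

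Adjoining $\Delta^0\star\{M\}\star\Delta^0$ to $\partial J(D)$ is a pushout of $\Lambda^2_1\subseteq\Delta^2$. The remaining inclusion is the Leibniz join of the anodyne map $\{M\}\subseteq K$ with $\varnothing\subseteq\Delta^0$ on both sides. This operation sends any horn $\Lambda^n_i\subseteq\Delta^n$ to the inner horn $\Lambda^{n+2}_{i+1}\subseteq\Delta^{n+2}$. It therefore sends anodyne maps to inner anodyne maps. ∎

### 3.3. Analytic presheaves

From here to the end of Section 4.1 we treat two cases together, the *general case* and the *guarded case*. In the guarded case all tensor schemes are assumed to be guarded.

**Definition 3.5.** A presheaf on $\operatorname{Diag}(\Sigma)$ is *analytic* if it is equivalent to $\operatorname{colim}_{k\in K}y\Gamma_k$, where $K$ is a small groupoid with finite automorphism groups and $\Gamma:K\to\operatorname{Sym}(W)$ is a functor. In the guarded case we also require $\Gamma$ to be faithful.

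**Proposition 3.6.**

1. *The values of an analytic presheaf are $1$-types with finite fundamental groups. In the guarded case they are sets.*
2. *Representable presheaves are analytic. Analytic presheaves are stable under Day convolution and under left Kan extension along maps of tensor schemes.*
3. *If $P$ is analytic and $a$ is a context with one wire, then $[ya,P]$ is analytic.*
4. *If $\Sigma'\to\Sigma$ is an embedding, then restriction along $\operatorname{Diag}(\Sigma')\to\operatorname{Diag}(\Sigma)$ preserves analytic presheaves.*

*Proof.* Let $P=\operatorname{colim}_Ky\Gamma_k$.

(1) The space $P(\Delta)$ is the groupoid of pairs $(k,D)$ with isomorphisms $\mathrm{in}(D)\cong\Delta$ and $\mathrm{out}(D)\cong\Gamma_k$. Its automorphism groups are finite. In the guarded case an automorphism is trivial on $D$ by Lemma 3.3. It is then trivial on $\Gamma_k$, and hence on $k$.

(2) Day convolution takes the product of the indexing groupoids and the disjoint union of the contexts. Left Kan extension recolours the contexts. Both operations preserve faithfulness.

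(3) Let $K'$ be the groupoid of the following data:

- an object $k\in K$ and a diagram $U$, with an isomorphism $\mathrm{out}(U)\cong\Gamma_k$;
- a wire $w\in\mathrm{in}(U)$ with the colour of $a$, such that every node of $U$ is reachable from $w$ by a directed path.

Put $\Gamma'_{(k,U,w)}=\mathrm{in}(U)\setminus\{w\}$. By the Yoneda lemma we obtain a map
$$\operatorname{colim}_{K'}y\Gamma'\longrightarrow P(-\otimes a),$$
which sends $(k,U,w,D')$ to $(k,\,U\circ(D'\otimes a))$.

Conversely, let $(k,D)\in P(\Delta\otimes a)$. The nodes of $D$ that are not reachable from the wire $a$ form a down-set, and cutting $D$ along it gives a factorization of this form. In a composite $U\circ(D'\otimes a)$, this down-set consists exactly of the nodes of $D'$. Cutting and composing are therefore inverse equivalences. In the guarded case $\Gamma'$ is faithful, by the argument in (1).

(4) Let $K'$ be the groupoid of pairs $(k,U)$ with an isomorphism $\mathrm{out}(U)\cong\Gamma_k$, such that $\mathrm{in}(U)$ has colours in $\Sigma'$ and no minimal node of $U$ is labelled in $\Sigma'$. Composition gives a map from $\operatorname{colim}_{K'}y(\mathrm{in}(U))$ to the restriction of $P$. Its inverse cuts a diagram along the largest down-set of nodes labelled in $\Sigma'$. The part below the cut is a diagram over $\Sigma'$, in an essentially unique way because $\Sigma'\to\Sigma$ is an embedding. Faithfulness follows as before. ∎

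## 4. Coherence for intuitionistic linear type theory

**Theorem 4.1.** *Let $I$ be a small category in which every arrow is a monomorphism, and let $\mathfrak S$ be a signature over $I$. The mapping spaces of every $\mathcal F(\mathfrak S)(i)$ are $1$-types with finite fundamental groups. If $\mathfrak S$ is guarded, then every $\mathcal F(\mathfrak S)(i)$ is an ordinary category.*

The hypothesis on $I$ holds for posets, for groupoids, and for free categories on graphs.

### 4.1. Proof of the theorem

Put $\mathcal F=\mathcal F(\mathfrak S)$. We work in the general case for the first assertion and in the guarded case for the second. We begin by covering $\mathcal F$ with categories of diagrams.

**Construction 4.2.** For $j\in I$, let $W_j$ be the set of pairs $(u,A)$, where $u:i\to j$ is an arrow and $A$ is an object of $\mathcal F(i)$. This is the free functor $I\to\mathrm{Set}$ on the objects of $\mathcal F$. So $(u,A)\mapsto u^*A$ extends to a natural symmetric monoidal functor $\iota:\operatorname{Sym}(W_\bullet)\to\mathcal F$. For $A\in\mathcal F(i)$, let $\langle A\rangle$ be the context with one wire, of colour $(\mathrm{id}_i,A)$.

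A *template at $i$* consists of the following data:

- a finite group $G$;
- a $W_i$-context $\Gamma$ with a $G$-action, and a $W_i$-context $\Delta$ with the trivial action;
- a homotopy fixed point $f\in\mathcal F(i)(\iota\Gamma,\iota\Delta)^{hG}$.

In the guarded case we require that $\Gamma$ is nonempty and that the action is faithful. Choose a set of representatives for the templates at each $i$.

Let $\Sigma^j$ be the tensor scheme with colours $W_j$ that has one component $BG$ of generators for each arrow $u:i\to j$ and each chosen template at $i$. Its input and output are $\Gamma$ and $\Delta$, recoloured along $u$. This defines a functor $j\mapsto\Sigma^j$. It sends every arrow to an embedding, because the arrows of $I$ are monomorphisms. Put $\mathcal C(j)=\operatorname{Diag}(\Sigma^j)$.

The generators form the free $I$-diagram on the templates. By Proposition 3.4 and its naturality, the homotopy fixed points $f$ therefore extend $\iota$ to a natural symmetric monoidal functor $\iota:\mathcal C\to\mathcal F$.

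We now glue along $\iota$. Let $\mathcal G(i)$ be the ∞-category of triples $(P,A,p)$, where $P\in\operatorname{PSh}(\mathcal C(i))$, $A\in\mathcal F(i)$ and $p:\iota_!P\to yA$. It is the limit of
$$\operatorname{PSh}(\mathcal C(i))\to\operatorname{PSh}(\mathcal F(i))\leftarrow\operatorname{PSh}(\mathcal F(i))^{\Delta^1}\to\operatorname{PSh}(\mathcal F(i))\leftarrow\mathcal F(i),$$
where the arrow category has the pointwise tensor product. So $\mathcal G(i)$ is symmetric monoidal, functorially in $i$, and there is a natural symmetric monoidal projection $\pi:\mathcal G\to\mathcal F$.

Put $TA=\mathcal F(i)(\iota-,A)$. We regard $p$ as a map $P\to TA$ and omit it from the notation. The mapping spaces are
$$\mathcal G(i)\big((P,A),(Q,B)\big)\simeq\operatorname{Map}(P,Q)\times_{\operatorname{Map}(P,TB)}\mathcal F(i)(A,B).\tag{4.1}$$
There is also a natural symmetric monoidal functor $v:\mathcal C\to\mathcal G$, given by $v\Gamma=(y\Gamma,\iota\Gamma)$.

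**Lemma 4.3.** *$\mathcal G$ is a large closed system and $\pi$ is a morphism of closed systems. We have*
$$[(P,A),(Q,B)]=\big([P,Q]\times_{[P,TB]}T[A,B],\ [A,B]\big),\qquad u_*(Q,B)=(Q\circ\mathcal C(u),\ u_*B).$$
*The presheaf underlying $[v\langle A\rangle,(Q,B)]$ is $[y\langle A\rangle,Q]$.*

*Proof.* The map $T[A,B]\to[P,TB]$ is the transpose of the map induced by $p$ and evaluation. By (4.1), the space of maps $(R,C)\otimes(P,A)\to(Q,B)$ is
$$\operatorname{Map}(R,[P,Q])\times_{\operatorname{Map}(R,[P,TB])}\mathcal F(i)(C,[A,B]).$$
This is naturally the space of maps from $(R,C)$ to the displayed internal hom.

For $u_*$, use (4.1), the adjunction between $\mathcal C(u)_!$ and restriction, and the equivalence $TB\circ\mathcal C(u)\simeq T(u_*B)$. In both cases $\pi$ sends the counit to the counit.

Finally, $T[A,B]\to[y\langle A\rangle,TB]$ is an equivalence, since both sides are $\mathcal F(i)(\iota(-)\otimes A,B)$. ∎

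We call an object of $\mathcal G(i)$ *analytic* if its underlying presheaf is analytic.

**Lemma 4.4.** *Let $N=(P,A)$ be analytic, with $P=\operatorname{colim}_Ky\Gamma_k$. In the guarded case, assume that every $\Gamma_k$ is nonempty. Then for every context $\Delta$, every map $f:A\to\iota\Delta$ lifts to a map $N\to v\Delta$.*

*Proof.* By (4.1) we must lift the composite $P\to TA\to T\iota\Delta$ along $y\Delta\to T\iota\Delta$. This can be done separately on each component $BG$ of $K$. On such a component the composite is a point of $\mathcal F(i)(\iota\Gamma_k,\iota\Delta)^{hG}$, that is, a template. The corresponding generator is a point of $\mathcal C(i)(\Gamma_k,\Delta)^{hG}$ that lifts it. ∎

**Definition 4.5.** An object $Z\in\mathcal G(i)$ over $A$ is *good* if there are maps
$$v\langle A\rangle\longrightarrow Z\longrightarrow N$$
over the identity of $A$, with $N$ analytic.

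**Lemma 4.6.** *The objects $v\Gamma$ are good. Good objects are stable under $\otimes$, $[-,-]$, $u^*$ and $u_*$.*

*Proof.* The object $v\Gamma$ is analytic, and Lemma 4.4 gives a map $v\langle\iota\Gamma\rangle\to v\Gamma$ over the identity. In particular the unit $v\varnothing$ is good.

Let $v\langle A\rangle\to Z\to N$ and $v\langle B\rangle\to Z'\to N'$ witness that $Z$ and $Z'$ are good.

*Tensor products and $u^*$.* The objects $v\langle A\rangle\otimes v\langle B\rangle$ and $u^*v\langle A\rangle$ have the form $v\Gamma$. We therefore have maps over identities
$$v\langle A\otimes B\rangle\to v\langle A\rangle\otimes v\langle B\rangle\to Z\otimes Z'\to N\otimes N',$$
$$v\langle u^*A\rangle\to u^*v\langle A\rangle\to u^*Z\to u^*N.$$
Their targets are analytic by Proposition 3.6(2).

*Internal homs.* The map $[Z,Z']\to[v\langle A\rangle,N']$ lies over the identity. Its target is analytic by Lemma 4.3 and Proposition 3.6(3).

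The object $v\langle[A,B]\rangle\otimes N$ is analytic, and all its contexts are nonempty. By Lemma 4.4, the evaluation $[A,B]\otimes A\to B$ lifts to the middle arrow in
$$v\langle[A,B]\rangle\otimes Z\to v\langle[A,B]\rangle\otimes N\to v\langle B\rangle\to Z'.$$
The transpose $v\langle[A,B]\rangle\to[Z,Z']$ of this composite lies over the identity.

*The functor $u_*$.* The target of $u_*Z'\to u_*N'$ is analytic by Lemma 4.3 and Proposition 3.6(4). By Lemma 4.4, the counit $u^*u_*B\to B$ lifts to a map $u^*v\langle u_*B\rangle\to v\langle B\rangle$. Composing with $v\langle B\rangle\to Z'$ and transposing gives a map $v\langle u_*B\rangle\to u_*Z'$ over the identity. ∎

*Proof of Theorem 4.1.* By Lemma 4.6, the good objects form a closed system $\mathcal G^{\mathrm{good}}$ over $\mathcal F$. It is locally small, and any set of its objects lies in a small full closed subsystem. So the universal properties of free closed systems apply to it.

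Sending each base type $x$ to $v\langle x\rangle$ defines a morphism $s:\mathcal F(X)\to\mathcal G^{\mathrm{good}}$ over $\mathcal F$. We extend $s$ to the constants. Given $c:A_c\to B_c$, choose a map $sA_c\to N$ over the identity with $N$ analytic.

In the guarded case we have $A_c=u^*x\otimes A$, and we take $N=u^*v\langle x\rangle\otimes N_0$, where $sA\to N_0$ witnesses that $sA$ is good. Then all the contexts of $N$ are nonempty.

In both cases Lemma 4.4 gives a composite $sA_c\to N\to v\langle B_c\rangle\to sB_c$ over $c$. These lifts define a section $s:\mathcal F\to\mathcal G^{\mathrm{good}}$ of $\pi$.

Now let $A,B\in\mathcal F(i)$. Choose maps $a:v\langle A\rangle\to sA$ and $b:sB\to(Q,B)$ over identities, with $Q$ analytic. Then $f\mapsto b\circ s(f)\circ a$ is a section of
$$\pi:\mathcal G(i)\big(v\langle A\rangle,(Q,B)\big)\longrightarrow\mathcal F(i)(A,B).$$
By (4.1) and the Yoneda lemma, the source of this map is $Q\langle A\rangle$. Thus $\mathcal F(i)(A,B)$ is a retract of a value of an analytic presheaf. The theorem follows from Proposition 3.6(1). ∎

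### 4.2. Consequences

Let $\Lambda(X)$ be the free *ordinary* closed symmetric monoidal category on a set $X$. Its arrows are the terms of the linear λ-calculus modulo its usual equations (Mackie, Román and Abramsky 1993).

**Corollary 4.7.** *For every closed symmetric monoidal ∞-category $\mathcal D$, the space of symmetric monoidal functors $\Lambda(X)\to\mathcal D$ that preserve internal homs is equivalent to $(\mathcal D^\simeq)^X$. More generally, under the hypothesis of Theorem 4.1, the free ordinary closed system on a guarded signature is also free among all closed systems.*

*Proof.* Ordinary closed systems form a full subcategory of all closed systems. By Theorem 4.1, it contains the free object. ∎

**Example 4.8.** The bound for general signatures is sharp. Let $I$ be a point, and let $\mathfrak S$ have no base types and one constant $\mathbb 1\to\mathbb 1$. By Proposition 3.4 and Lemma 2.4, $\mathcal F(\mathfrak S)$ has one object, with endomorphism space $\coprod_nB\Sigma_n$.

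In particular, no morphism from an ordinary closed category to $\mathcal F(\mathfrak S)$ is full. Such a morphism would have a section, and $\mathcal F(\mathfrak S)$ would be ordinary. So the strict covers used by Nguyen and Uemura do not exist in general in the linear setting.

**Corollary 4.9.** *The classifying space of the ordinary category $\Lambda(\{x\})$ is equivalent to $\Omega^\infty\mathbb S$.*

*Proof.* The classifying space $|\Lambda(\{x\})|$ is a commutative monoid. It is grouplike because of the arrows $[A,\mathbb 1]\otimes A\to\mathbb 1$. For a Picard ∞-groupoid $\mathcal P$, maps of commutative monoids $|\Lambda(\{x\})|\to\mathcal P$ are the same as symmetric monoidal functors $\Lambda(\{x\})\to\mathcal P$. By Lemma 2.4 and Corollary 4.7, these form the space $\mathcal P$. This is the universal property of $\Omega^\infty\mathbb S$. ∎

## 5. Classical linear type theory and the sphere spectrum

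In a ∗-autonomous ∞-category we put
$$\bot^\vee=[\bot,\mathbb 1],\qquad E=\bot^\vee\otimes\bot,$$
and we write $\varepsilon:E\to\mathbb 1$ for the evaluation. Applying $\varepsilon$ to the last factor makes the tensor powers $E^n$ into a tower.

By Lemma 2.4, $\mathcal Q=\Omega^\infty\mathbb S$ is ∗-autonomous, with its generator as the dualizing object. Let $\varphi:\mathcal F_\bot\to\mathcal Q$ be the unique morphism.

**Theorem 5.1.** *For all objects $A,B$ of $\mathcal F_\bot$, the functor $\varphi$ induces an equivalence*
$$\operatorname*{colim}_n\ \mathcal F_\bot(A\otimes E^n,B)\ \simeq\ \mathcal Q(\varphi A,\varphi B).$$
*In particular $\operatorname{colim}_n\mathcal F_\bot(E^n,\mathbb 1)\simeq\Omega^{\infty+1}\mathbb S$, and for every $k\geq0$*
$$\operatorname*{colim}_n\ \pi_k\big(\mathcal F_\bot(E^n,\mathbb 1),\varepsilon^{\otimes n}\big)\ \cong\ \pi_{k+1}\mathbb S .$$

In one-sided notation, $\mathcal F_\bot(E^n,\mathbb 1)$ is the space of proofs of the sequent with $n+1$ copies of $\mathbb 1$ and $n$ copies of $\bot\otimes\bot$. For $k=0$ the colimit is $\mathbb Z/2$. This reflects the parity invariant of such proofs studied by Heijltjes and Houston (2016).

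### 5.1. Proof of the theorem

Fix a small ∗-autonomous ∞-category $\mathcal D$. We show that the localization of $\mathcal D$ at $\varepsilon$ is computed by a telescope. The argument is an ∞-categorical form of the theory of well-pointed endofunctors (Kelly 1980). Lemma 5.3 plays the part of the cyclic permutation condition in the inversion of objects (Robalo 2015).

**Lemma 5.2.** *The maps $\varepsilon\otimes E$ and $E\otimes\varepsilon$ from $E\otimes E$ to $E$ are equal in $h\mathcal D$.*

*Proof.* We calculate in the ordinary closed category $h\mathcal D$, using variables $\alpha,\beta$ of type $\bot^\vee$ and $a,b,c$ of type $\bot$. For terms $s$ of type $\mathbb 1$ and $t$ of any type, $s\cdot t$ denotes the result of applying the unit isomorphism. By naturality and symmetry, a factor $s$ may be moved through any morphism and between tensor factors.

The canonical map $\mathbb 1\to[\bot,\bot]$ is invertible, since it is the double dual map of $\mathbb 1$. Currying the term $\alpha(a)\cdot b$ in $a$ therefore gives a morphism $\bot^\vee\otimes\bot\to\mathbb 1$. Currying this in $b$ gives $\tau:\bot^\vee\to\bot^\vee$ with
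$$\alpha(a)\cdot b=(\tau\alpha)(b)\cdot a.\tag{5.1}$$
We claim that
$$(\tau\alpha)(b)\cdot\beta=\beta(b)\cdot\alpha.\tag{5.2}$$
Both sides have type $[\bot,\mathbb 1]$, so it is enough to evaluate them at $c$. By (5.1),
$$(\tau\alpha)(b)\cdot\beta(c)=\beta\big((\tau\alpha)(b)\cdot c\big)=\beta\big(\alpha(c)\cdot b\big)=\beta(b)\cdot\alpha(c).$$
Using (5.1) and then (5.2), we obtain
$$\alpha(a)\cdot(\beta\otimes b)=\beta\otimes\big((\tau\alpha)(b)\cdot a\big)=\big((\tau\alpha)(b)\cdot\beta\big)\otimes a=\beta(b)\cdot(\alpha\otimes a).$$
The outer terms are the values of $\varepsilon\otimes E$ and $E\otimes\varepsilon$ at $\alpha\otimes a\otimes\beta\otimes b$. ∎

An equation in the homotopy category does not suffice to make a telescope a localization. For instance, the constant in Example 4.8 satisfies the equation of Lemma 5.2, but its telescope is $\mathbb Z\times B\Sigma_\infty$, on which it does not act invertibly. We need one further level of coherence.

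**Lemma 5.3.** *The square obtained by tensoring $\varepsilon$ with itself,*
$$\begin{array}{ccc}E\otimes E&\xrightarrow{\ E\otimes\varepsilon\ }&E\\ {\scriptstyle\varepsilon\otimes E}\big\downarrow&&\big\downarrow{\scriptstyle\varepsilon}\\ E&\xrightarrow{\quad\varepsilon\quad}&\mathbb 1,\end{array}$$
*has a diagonal filler. That is, as a morphism in $\mathcal D^{\Delta^1}$ between its vertical arrows, it factors through an identity arrow.*

*Proof.* The square is a span in $\mathcal D/\mathbb 1$. Its legs $p=\varepsilon\otimes E$ and $q=E\otimes\varepsilon$ are points of the fibre over $\varepsilon\otimes\varepsilon$ of
$$\varepsilon_*:\mathcal D(E\otimes E,E)\to\mathcal D(E\otimes E,\mathbb 1).$$
If they lie in the same component of this fibre, then $\mathrm{id}_E$ is a filler.

By Lemma 5.2 they lie in the same component of the total space. By the long exact sequence of $\varepsilon_*$, it is enough to show that $\varepsilon_*$ is surjective on fundamental groups at $p$. The composite
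$$\mathcal D(E\otimes\bot^\vee,\bot^\vee)\xrightarrow{\ -\otimes\bot\ }\mathcal D(E\otimes E,E)\xrightarrow{\ \varepsilon_*\ }\mathcal D(E\otimes E,\mathbb 1)$$
is the equivalence that defines $\bot^\vee=[\bot,\mathbb 1]$. Its first map sends $\varepsilon\otimes\bot^\vee$ to $p$. This gives the required surjectivity. ∎

Let $\ell:\mathcal D\to\mathcal D'$ be the localization at the maps $A\otimes\varepsilon$, for $A\in\mathcal D$. This class is stable under tensoring. So $\ell$ is symmetric monoidal, and it is universal among symmetric monoidal functors that invert $\varepsilon$ (Lurie 2017, Proposition 4.1.7.4).

**Proposition 5.4.** *The map*
$$\operatorname*{colim}_n\ \mathcal D(A\otimes E^n,B)\longrightarrow\mathcal D'(\ell A,\ell B),\qquad f\longmapsto\ell(f)\circ\ell(A\otimes\varepsilon^{\otimes n})^{-1},$$
*is an equivalence. Moreover, $\mathcal D'$ is ∗-autonomous with dualizing object $\ell\bot$, and $\ell$ is a morphism of ∗-autonomous ∞-categories.*

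*Proof.* For a presheaf $P$ on $\mathcal D$, put $RP=P(-\otimes E)$, and let $\eta_P:P\to RP$ be induced by $\varepsilon$. Call $P$ *local* if $\eta_P$ is invertible. Restriction along $\ell$ identifies $\operatorname{PSh}(\mathcal D')$ with the local presheaves, and the reflection of $yB$ is $\mathcal D'(\ell-,\ell B)$. Put
$$R^\infty P=\operatorname{colim}_nP(-\otimes E^n).$$
We show that $P\to R^\infty P$ is the reflection.

*The presheaf $R^\infty P$ is local.* Consider the tower of arrows $\varepsilon\otimes E^n:E\otimes E^n\to E^n$. Up to symmetry, its $n$-th transition square is the tensor product of $E^n$ with the square of Lemma 5.3. So every transition in this tower factors through an identity arrow.

At an object $A$, the map $\eta_{R^\infty P}$ is obtained by applying $P(A\otimes-)$ to this tower and taking the colimit. Interleaving the identity arrows expresses it as a colimit of equivalences.

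*The map $P\to R^\infty P$ is a local equivalence.* The $n$-th transition map of the telescope agrees with $\eta_{R^nP}$ up to a permutation of tensor factors. It therefore suffices to show that every $\eta_P$ is a local equivalence.

Let $Q$ be local. We claim that $f\mapsto\eta_Q^{-1}\circ R(f)$ is inverse to
$$\operatorname{Map}(RP,Q)\to\operatorname{Map}(P,Q),\qquad g\mapsto g\circ\eta_P.$$
Naturality of $\eta$ gives $\eta_Q^{-1}R(f)\,\eta_P\simeq f$. Lemma 5.2 gives a homotopy $R(\eta_P)\simeq\eta_{RP}$, and hence
$$\eta_Q^{-1}R(g\,\eta_P)\simeq\eta_Q^{-1}R(g)\,\eta_{RP}\simeq g.$$
These homotopies are natural in $f$ and $g$, which proves the claim. Taking $P=yB$ now gives the first assertion.

By the first assertion, the map
$$\mathcal D'(\ell C,\ell[A,B])\to\mathcal D'(\ell C\otimes\ell A,\ell B)$$
induced by evaluation is the colimit of the equivalences $\mathcal D(C\otimes E^n,[A,B])\simeq\mathcal D(C\otimes E^n\otimes A,B)$. Since $\ell$ is essentially surjective, $\mathcal D'$ is closed and $\ell$ preserves internal homs. The double dual map of $\ell A$ is the image of the double dual map of $A$, so it is invertible. ∎

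*Proof of Theorem 5.1.* Take $\mathcal D=\mathcal F_\bot$. Since $\mathcal Q$ is an ∞-groupoid, we have $\varphi\simeq\varphi'\ell$ for a symmetric monoidal functor $\varphi':\mathcal D'\to\mathcal Q$. By Proposition 5.4 it suffices to show that $\varphi'$ is an equivalence.

The object $\ell\bot$ is $\otimes$-invertible, because $\ell\varepsilon:\ell\bot^\vee\otimes\ell\bot\to\mathbb 1$ is an equivalence. By the freeness of $\mathcal Q$, there is a symmetric monoidal functor $\psi:\mathcal Q\to\mathcal D'$ that sends the generator to $\ell\bot$. The composite $\varphi'\psi$ fixes the generator, so $\varphi'\psi\simeq\mathrm{id}$.

By Lemma 2.4, $\psi$ is a morphism of ∗-autonomous ∞-categories. By Proposition 5.4, so is $\ell$. Initiality of $\mathcal F_\bot$ therefore gives $\psi\varphi'\ell\simeq\psi\varphi\simeq\ell$. The universal property of $\ell$ then gives $\psi\varphi'\simeq\mathrm{id}$.

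Finally, $\mathcal Q(\mathbb 1,\mathbb 1)=\Omega\,\Omega^\infty\mathbb S$, and homotopy groups commute with sequential colimits. ∎

### 5.2. Non-existence of strict interpretations

The ∞-category $\mathrm{Sp}^{\mathrm{fin}}$ of finite spectra is ∗-autonomous with dualizing object $S^1$, since its objects are dualizable and $S^1$ is invertible. We use two results of Adams (1966, Theorems 1.1 and 1.2). For $r>0$ with $r\equiv0\pmod 8$:

- the $J$-homomorphism $\pi_rO\to\pi_r\mathbb S$ is injective;
- some element $\mu\in\pi_{r+1}\mathbb S$ has nonzero image in $\pi_{r+1}ko\cong\pi_rO$.

The next result is in the spirit of the theorem of L. G. Lewis (1991) on strict categories of spectra.

**Corollary 5.5.** *Let $\mathcal D$ be a ∗-autonomous ∞-category whose mapping spaces are $n$-truncated for some finite $n$. Then there is no morphism of ∗-autonomous ∞-categories $\mathcal D\to(\mathrm{Sp}^{\mathrm{fin}},S^1)$.*

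*Proof.* Suppose that there is one. Then the unique morphism $\chi:\mathcal F_\bot\to\mathrm{Sp}^{\mathrm{fin}}$ factors through $\mathcal D$. So it is zero on $\pi_r$ of all mapping spaces for $r>n$.

One-point compactification of real vector spaces extends to a symmetric monoidal functor $\Omega^\infty ko\to\mathrm{Sp}^{\mathrm{fin}}$. It sends $\mathbb R$ to $S^1$ and induces the $J$-homomorphism on automorphisms of the unit. By Lemma 2.4 and initiality, $\chi$ is also the composite
$$\mathcal F_\bot\xrightarrow{\ \varphi\ }\Omega^\infty\mathbb S\longrightarrow\Omega^\infty ko\longrightarrow\mathrm{Sp}^{\mathrm{fin}}.$$

Choose a positive $r>n$ divisible by $8$. By Theorem 5.1, the element $\mu\in\pi_{r+1}\mathbb S$ comes from $\pi_r\mathcal F_\bot(E^m,\mathbb 1)$ for some $m$. By the results of Adams, the image of this class under $\chi$ is nonzero. This is a contradiction. ∎

In particular, the analogue of Corollary 4.7 fails for classical multiplicative linear logic. It also fails for the free ∗-autonomous $(n,1)$-category on any set, for every finite $n$. The same obstruction applies to any stronger type theory whose judgmental equations make its linear fragment an ordinary ∗-autonomous category.

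## 6. Conclusion and future work

We have answered the coherence problem for both forms of multiplicative linear type theory. The intuitionistic calculus is already the free ∞-categorical model. The classical calculus is only the homotopy category of the free model, and the missing information includes the stable homotopy groups of spheres. A language for ∗-autonomous ∞-categories must therefore weaken some of the usual equations, as an ∞-type theory does.

Three questions remain open here. First, Theorem 5.1 determines the mapping spaces of $\mathcal F_\bot$ only after stabilization. We expect each of them to be a finite complex whose vertices are proof nets and whose edges are rewirings, but we have not proved this. Second, we do not know whether Theorem 4.1 holds without the hypothesis on $I$. Third, we have not treated the exponential modality or dependent linear types. Example 4.8 suggests that reusable hypotheses will force at least the symmetric groups to appear there.
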